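# All nineteen classes of Ferenczi and Rosendal are nonempty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferenczi and Rosendal showed that every Banach space has a subspace in one of nineteen classes, and gave examples in eight of them. Later work raised this number to eleven. We construct examples in the remaining eight classes. We also construct uniformly convex spaces that are tight and locally minimal, which solves their problem on finite cotype.

## 1. Introduction

The spaces we classify are real, and they and their subspaces are infinite-dimensional. We recall the terminology of [FR1, FR2].

A basis $(e_n)$ is *tight* if for every space $Y$ there are finite sets $I_1<I_2<\cdots$ such that $Y$ does not embed in $[e_n:n\notin\bigcup_{i\in A}I_i]$ for any infinite $A$. It is *tight by range* (*by support*) if for each block subspace $Y=[y_i]$ one can take $I_i=\operatorname{ran}y_i$ ($I_i=\operatorname{supp}y_i$). It is *tight with constants* if no space embeds with a fixed constant in all its tails [FR1, Proposition 4.1]. Each of these three properties implies tightness.

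A space is *quasi-minimal* if any two subspaces have isomorphic subspaces. It is *locally minimal* if it is crudely finitely representable in all its subspaces with a uniform constant. A basis of a quasi-minimal space is *sequentially minimal* if every block sequence has a further block sequence $(y_n)$ such that every subspace of $[y_n]$ contains a copy of a subsequence of $(y_n)$.

A basis is *strongly asymptotically $\ell_p$* if, uniformly in $m$, any $m$ disjointly supported unit vectors sufficiently far out are equivalent to the basis of $\ell_p^m$. A space is *uniformly inhomogeneous* if for every $M$ there is $m$ such that any subspaces $Y_1,\dots,Y_{2m}$ contain unit vectors $y_i\in Y_i$ with $(y_i)_{i\le m}\not\sim_M(y_i)_{i>m}$. HI means hereditarily indecomposable.

The six main classes are:

1. HI and tight by range;
2. HI, tight and sequentially minimal;
3. tight by support;
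4. unconditional, quasi-minimal and tight by range;
5. unconditional, tight and sequentially minimal;
6. unconditional and minimal.

Classes (1) and (2) split into (a) tight with constants and (b) locally minimal. Each of (3), (4), (5) splits into

- (a) tight with constants and uniformly inhomogeneous;
- (b) locally minimal and uniformly inhomogeneous;
- (c) strongly asymptotically $\ell_p$ with $p<\infty$;
- (d) strongly asymptotically $\ell_\infty$.

Class (6) has three subclasses, represented by Schlumprecht's space, the dual of Tsirelson's space, and $\ell_p$.

**Previous results.** Ferenczi and Rosendal [FR1, FR2] gave examples in (1b), (3b), (3c), (3d), (5c), (6a), (6b) and (6c). Ferenczi and Schlumprecht [FS] obtained (2b). Argyros, Manoussakis and Pelczar-Barwacz [AMP] constructed a space of type (4). Manoussakis and Pelczar-Barwacz [MP] showed that it is locally minimal and constructed a strongly asymptotically $\ell_1$ space of type (4). These two papers account for (4b) and (4c). To my knowledge the other eight classes have remained open.

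**Theorem A.** *There are spaces of each of the types* (1a), (2a), (3a), (4a), (4d), (5a), (5b) *and* (5d). *Hence all nineteen classes are nonempty.*

**Theorem B.** *Each of the classes* (3b), (4b), (5b) *contains a uniformly convex space of cotype $4$.*

Theorem A settles the existence questions in Problems 5.3(b), 5.3(c), 5.4 and 5.5 of [FR2]. We do not decide whether the particular candidates suggested there are examples. Theorem B solves Problem 5.1 of [FR2], which asks for a tight, locally minimal, uniformly inhomogeneous space of finite cotype.

**Sources of the method.** All the examples come from one construction. It combines mixed and modified Tsirelson norms [AD, ADKM], the coding of Gowers and Maurey [GM], and an $\ell_2$-sum over weights as in [Ed]. The special functionals carry no small weight, a feature of [AM]. The multipliers giving tightness by range adapt an operation of Gowers [G1], as used in [FR2, AMP]. Coding analytic functions and interpolating a family of norms is Ferenczi's method [F]. Proving two sequences equivalent by dominating their difference is the idea of [FS].

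Tightness with constants comes from interpolating with the dual of the 2-convexified Tsirelson space. The resulting space has type $4/3$ asymptotically, while none of its subspaces has type $4/3$.

## 2. Preliminaries

We write $\lesssim$ and $\approx$ for estimates with absolute constants. If a hypothesis contains $\lesssim$, the constants in the conclusion depend only on those in the hypothesis. The space $c_{00}$ has complex scalars, pairings are bilinear, and $Ax$ is the restriction of $x$ to $A\subset\mathbb N$.

### Schreier families

Let $\mathcal S_0$ consist of the sets with at most one element. Let $\mathcal S_{q+1}$ consist of the unions $B_1\cup\dots\cup B_d$ with $d\le B_1<\dots<B_d$ and $B_i\in\mathcal S_q$. Put $\mathcal S_\omega=\{B:B\in\mathcal S_{\min B}\}\cup\{\emptyset\}$.

These families are closed under taking subsets and moving elements to the right, and $\mathcal S_q\subset\mathcal S_{q+1}$. By [ADKM, Lemma 1.2], successive sets may be replaced by disjoint sets in the definition. Induction then gives:

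**(S1)** A union of disjoint members of $\mathcal S_b$ whose minima form a set in $\mathcal S_a$ belongs to $\mathcal S_{a+b}$.

Given finite intervals $1<I_1<I_2<\cdots$, a set $B$ of indices *has order $q$* if $\{\min I_l:l\in B\}\in\mathcal S_q$. For a block sequence we use the ranges as intervals.

**(S2)** Let $(A_\alpha)$ be disjoint sets whose minima form a set in $\mathcal S_q$. If each $I_{l(\alpha)}$ meets $A_\alpha$, then $\{l(\alpha)\}_\alpha$ has order $q+1$.

Indeed, the maxima of these intervals form a set in $\mathcal S_q$, and hence so do all their minima but the first.

Put $\nu_k=(k+5)!$. A *$k$-average* is a probability vector $c=(c_l)$ whose support has order $\nu_k$ and which gives mass at most $8^{-k}$ to each set of order $\nu_k-1$.

**(S3)** Every set of indices which does not have order $\nu_k$, and whose intervals lie beyond $\nu_k$, supports a $k$-average.

This follows from $\nu_k\ge3\cdot8^k$ and a standard fact [AMM, Lemma II.1.1]: the repeated average on a maximal $\mathcal S_q$-set $B$ gives mass less than $3/\min B$ to every member of $\mathcal S_{q-1}$.

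### The space $H$

Let $T$ be Tsirelson's space in the Figiel–Johnson form, and $T^{(2)}$ its 2-convexification. Throughout, $H$ is $\ell_2$ or $(T^{(2)})^*$. Both $H$ and $H^*$ satisfy:

**(H1)** If $x_l$ are supported in successive intervals $I_l$, then $\|\sum x_l\|\approx\|\sum\|x_l\|e_{\min I_l}\|$.

**(H2)** If $x_1,\dots,x_m$ are disjointly supported beyond $m$, then $\|\sum x_r\|\approx(\sum\|x_r\|^2)^{1/2}$.

These follow by convexification and duality from the corresponding theorems on $T$, due to Casazza–Johnson–Tzafriri and Casazza–Odell [CS, Chapters II and V].

**(H3)** If $H^*=T^{(2)}$ and $c$ is a $k$-average, then $\|\sum c_l^{1/2}e_{\min I_l}\|_{H^*}^2\le2\cdot8^{-k}$.

To see this, note that the coordinates of modulus greater than $2^{-\nu_k}$ of a standard norming functional of $T$ form a set in $\mathcal S_{\nu_k-1}$.

### Interpolation

The letters $F,G$ denote bounded analytic functions on the strip $0<\operatorname{Re}\zeta<1$, each with values in some $\mathbb C^N$. Let $(\|\cdot\|_t)_{t\in\mathbb R}$ be a measurable family of uniformly equivalent norms on $\mathbb C^N$. Put
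$$|F|_0=\operatorname*{ess\,sup}_t\|F(it)\|_t,\qquad |F|_1=\operatorname*{ess\,sup}_t\|F(1+it)\|_H,$$
and define $|G|_0^*,|G|_1^*$ using the dual norms. The interpolation norm is
$$\|x\|_X=\inf\{\max(|F|_0,|F|_1):F(\tfrac12)=x\}.$$
By the duality theorem of [CCRSW], its dual norm is given by the same formula with $|G|_0^*,|G|_1^*$. With the probability measure $d\mu=dt/\cosh\pi t$ we have (see [F, Lemma 1])
$$\|F(\tfrac12)\|_X^2\le |F|_0\int\|F(1+it)\|_H\,d\mu,\qquad \|G(\tfrac12)\|_{X^*}^2\le|G|_0^*|G|_1^*.\tag{1}$$

If all the $\|\cdot\|_t$ equal the norm of a lattice $Z$, then $X$ is the Calderón product $Z^{1/2}H^{1/2}$ and $X^*=(Z^*)^{1/2}(H^*)^{1/2}$ [Ca, Lo]. Optimal functions then have the form $\operatorname{sign}(x)z^{1-\zeta}h^\zeta$ with $z,h\ge0$.

## 3. The construction

There are three cases: *conditional*, *lattice* and *modified*. The last two are called *positive*.

A *$q$-family* is a family of successive finite intervals whose minima form a set in $\mathcal S_q$. In the modified case we allow arbitrary disjoint finite sets instead of intervals.

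We also choose a set $\mathcal D$ of multipliers from the following.

- $\mathcal D_{\rm int}$ consists of the indicators of intervals, including $0$.
- $\mathcal D_{\rm ran}$ consists of $\mathcal D_{\rm int}$ and all $\frac12 1_\Omega$, where $\Omega$ is a union of successive finite intervals whose minima form a set in $\mathcal S_\omega$.
- $\mathcal D_{\rm sup}$ consists of all indicators. It is used only in the lattice case.

Each $\mathcal D$ is stable under restriction to intervals, and a product of two members is an average of two members. For $\mathcal D_{\rm ran}$, split the intervals making up $\Omega\cap\Omega'$ according to whether their left endpoints come from $\Omega$ or from $\Omega'$.

### A countable supply of functionals

In the positive cases, let $\mathcal U$ be the set of nonnegative rational vectors in $c_{00}$. For $W\subset\mathcal U$, let $\operatorname{co}W$ be the rational convex hull of $W\cup\{0\}$.

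In the conditional case, $\mathcal U$ is a countable set of bounded Borel maps $t\mapsto w(t)$, each with values in some $\mathbb C^N$. It contains the constants $e_n^*$. It is closed under $\mathbb Q[i]$-linear combinations, coordinate restrictions, multiplication by $a^{it}$ for rational $a>0$, and the following operation.

> Let $W\subset\mathcal U$ be finite, supported in $[1,N]$, and contain $e_1^*,\dots,e_N^*$. Let $x\in\mathbb Q[i]^N$. Interpolate the norms $\max_{w\in W}|w(t)(\cdot)|$ with $H$, and choose $G$ with $|G|_0^*,|G|_1^*\le1$ such that $G(\frac12)$ norms $x$. Adjoin a Borel version of $t\mapsto G(it)$ that lies in the absolutely convex hull of $\{w(t):w\in W\}$ for every $t$.

Such a set is obtained by closing up in countably many steps. Here $\operatorname{co}W$ is the set of $w\in\mathcal U$ for which there is a finite $W_0\subset W$ such that $w(t)$ lies in the absolutely convex hull of $\{v(t):v\in W_0\}$ for every $t$.

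### Coding

Fix a countable set of *roots*. These are finite-dimensional spaces with normalized 1-unconditional bases. We require that $\mathbb R$ is a root and that every finite normalized 1-unconditional basis is 2-equivalent to that of a root.

A *block* $\mathfrak b$ is a nonempty finite sequence $(I_l,w_l)_{l\in L}$, where the $I_l$ are successive finite intervals and $w_l\in\mathcal U$ is supported in $I_l$. Let $J(\mathfrak b)$ be the smallest interval containing all the $I_l$. Fix an injection $\sigma$ from the sequences $(E,\mathfrak b_1,\dots,\mathfrak b_n)$, with $E$ a root and $n\ge0$, into $\{8,8^2,\dots\}$, such that
$$\sigma(E,\mathfrak b_1,\dots,\mathfrak b_n)>\max\{\sigma(E,\mathfrak b_1,\dots,\mathfrak b_{n-1}),\,4\max J(\mathfrak b_n)\}.$$

A *chain over* $W\subset\mathcal U$ consists of a root $E$ and blocks $\mathfrak b_n=(I_l,w_l)_{l\in L_n}$ such that:

- all $w_l$ lie in $W$;
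- the intervals $J_n=J(\mathfrak b_n)$ are successive;
- $(I_l)_{l\in L_n}$ is a $\nu_{\kappa_n}$-family, where $\kappa_n=\sigma(E,\mathfrak b_1,\dots,\mathfrak b_{n-1})$.

We call $\kappa_n$ the *tag* of the $n$th block. A tag determines the root and all preceding blocks.

The *main component* of $\mathfrak b_n$ is $2^{-\kappa_n}\sum_{l\in L_n}w_l$. It is the only *component* unless $\mathcal D=\mathcal D_{\rm ran}$. In that case the components are all the functionals
$$2^{-k}\sum_{l\in B}w_l,\qquad \kappa_n/2\le k\le\kappa_n,\quad B\subset L_n\text{ of order }\nu_k .$$
A set $B$ of block numbers is *admissible* if $\{\min J_n:n\in B\}\in\mathcal S_\omega$.

### The norming set

For $j\ge2$, a *$j$-form over $W$* is $2^{-j}\sum g_\alpha$, where the $g_\alpha\in W$ are supported in the respective members of a $\nu_j$-family. In the modified case it is instead $2^{-j}\max_\alpha g_\alpha$, where $g_\alpha\in W$ and there are distinct integers $a_\alpha\le\min\operatorname{supp}g_\alpha$ forming a set in $\mathcal S_{\nu_j}$. We call $j$ the *index*.

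There are three kinds of *nodes over $W$*. Their coefficients lie in $\mathbb Q[i]$ in the conditional case and in $\mathbb Q_{\ge0}$ otherwise.

- *Unit nodes* are the $e_n^*$.
- *Square nodes* are finite sums $\sum_j\lambda_jf_j$, where $f_j$ is a $j$-form and $\sum|\lambda_j|^2\le1$.
- *Special nodes* are $d\sum_{n\in B}\lambda_nf_n$. Here $d\in\mathcal D$, each $f_n$ is a component of the $n$th block of one chain over $W$, and $B$ is admissible. If the root $E$ has dimension $m$, we require
$$\big\|\big(\max\{|\lambda_n|:n\in B,\ n\equiv r\bmod m\}\big)_{r=1}^m\big\|_{E^*}\le1.\tag{2}$$

A special node *has order $P$* if $(J_n)_{n\in B}$ is a $P$-family. This holds whenever its *starting point* $\min J_{\min B}$ is at most $P$.

Let $K_0=\{0\}$, let $K_{r+1}=\operatorname{co}\{\text{nodes over }K_r\}$, and let $K=\bigcup K_r$. From now on forms, chains and nodes are over $K$. Thus $K=\operatorname{co}\{\text{nodes}\}$. By induction, all coordinates of members of $K$ have modulus at most $1$, and $dK\subset K$ for $d\in\mathcal D$.

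Every non-unit node is therefore a sum $\sum\lambda_jf_j$ of $j$-forms with *distinct* indices and $|\lambda_j|\le1$. We regard a node as given together with its defining representation. We write $g_{>P}$ and $g_{\ge k}$ for the subsums with the indicated indices. They are nodes of the same kind.

Put $g[x]=|g(t)(x)|$ in the conditional case and $g[x]=g(|x|)$ in the positive cases. Define
$$\|x\|_t=\sup_{g\in K}g[x],\qquad p_q(x)=\sup_{q\text{-families}}\sum_\alpha\|A_\alpha x\|_t,\qquad\gamma_j=2^{-j}p_{\nu_j}.$$
Statements about vectors refer to a fixed $t$, with constants independent of $t$. We apply them to $F(it)$ for almost every $t$. In the positive cases nothing depends on $t$, and the norm defines a lattice $Z$.

The multipliers in $\mathcal D$ are contractions. The square nodes give
$$\sum_{j\ge2}\gamma_j(x)^2\le\|x\|_t^2.\tag{3}$$
In particular $p_q\le2^k\|\cdot\|_t$ if $k\ge2$ and $q\le\nu_k$. Dually, functionals supported on the members of a $\nu_k$-family satisfy
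$$\Big\|\sum f_\alpha\Big\|_t^*\le2^k\max\|f_\alpha\|_t^*.\tag{4}$$

### The space $X$

In the conditional and lattice cases, which we call the *interpolation cases*, $X$ is the completion of the real vectors of $c_{00}$ under the interpolation norm of $(\|\cdot\|_t)$ and $H$. In the modified case, $X$ is the closed real span of $(e_n^*)$ in $Z^*$.

The basis of $X$ is bimonotone, and it is 1-unconditional in the positive cases. In the modified case it is strongly asymptotically $\ell_\infty$, by (4) with $k=2$. In the interpolation cases, a sum of $m$ normalized blocks beyond $m$ has norm $\lesssim m^{3/4}$, by (1) and (H2). Hence in every case normalized block sequences are weakly null.

**Conventions.** In the interpolation cases put $\theta=\frac12$. In the lattice case we use only functions whose coordinates have constant modulus on each boundary line. In the modified case put $\theta=0$. There all functions are constant, formulas involving $\zeta$ are read at $\zeta=0$, and conditions on $|\cdot|_1$ and $|\cdot|_1^*$ are omitted.

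We say that $G$ is *carried by* $w\in K$ if $G(it)=w(t)$ a.e. in the conditional case, or $|G(it)|\le w$ in the positive cases. In the positive cases, the bipolar theorem shows that every finitely supported functional of $Z^*$-norm less than $1$ is dominated in modulus by a member of $K$.

**Lemma 1.** *In the interpolation cases, let $0\ne y\in c_{00}$ be real. There is $G$ carried by some $w\in K$, both supported in $\operatorname{ran}y$, with $|G|_1^*\le1$ and $\operatorname{Re}G(\frac12)(y)\ge\frac12\|y\|_X$. The argument of $G(\frac12)(y)$ can be made arbitrarily small, and zero in the lattice case.*

*Proof.* In the lattice case, factor a norming functional as $\operatorname{sign}(y)(gv)^{1/2}$ with $\|g\|_{Z^*},\|v\|_{H^*}\le1$. Take $G=\operatorname{sign}(y)(g/2)^{1-\zeta}v^\zeta$ and restrict to $\operatorname{ran}y$.

In the conditional case, let $y$ be supported in $[1,N]$. Exhaust the members of $K$ supported there by increasing finite sets $W_r$ containing $e_1^*,\dots,e_N^*$. The interpolation norms defined by $W_r$ increase to $\|\cdot\|_X$. Indeed, a weak\* cluster point in $H^\infty$ of almost optimal functions satisfies all the countably many boundary constraints.

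Apply the closure property of $\mathcal U$ to a rational approximation of $y$ and a large $r$. Then restrict to $\operatorname{ran}y$ and multiply by a suitable scalar in $\mathbb Q[i]$. ∎

### Couples and combinations

A *couple* is a pair $(F,G)$ with $\langle G,F\rangle(\theta)=1$. Its *size* is the maximum of $|F|_0,|F|_1,|G|_0^*,|G|_1^*$. Its *value* is $F(\frac12)$ in the interpolation cases and $G$ in the modified case. Couples of size $\lesssim1$ have values of norm $\approx1$.

Let $c$ be a finitely supported probability vector indexed by successive intervals $I_l$. By Lozanovskii's factorization [Lo], we may write $c_l=h_l\eta_l$ on $\operatorname{supp}c$, with $\eta_l>0$ rational and
$$\Big\|\sum h_le_{\min I_l}\Big\|_H\le2,\qquad\Big\|\sum\eta_le_{\min I_l}\Big\|_{H^*}\le1.$$
Fix such a factorization. For $F_l,G_l$ supported in $I_l$, define the *combinations*
$$c[F]=\sum_{l\in\operatorname{supp}c}c_l\eta_l^{-\zeta}F_l,\qquad c[G]=\sum_{l\in\operatorname{supp}c}\eta_l^{\zeta}G_l.$$
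A combination of couples is a couple, and its value is a positive linear combination of their values. On the left boundary line, the coefficients have moduli $c_l$ and $1$ respectively. By (H1), there is an absolute $\Lambda\ge1$ with
$$|c[F]|_1\le\Lambda\max|F_l|_1,\qquad |c[G]|_1^*\le\Lambda\max|G_l|_1^*.$$

## 4. Good vectors in every block subspace

For $P\ge2$, a vector $x$ is *$P$-good with constant $C$* if
$$p_{2\nu_P}(x)\le C\quad\text{and}\quad g_{>P}[x]\le C2^{-P}\ \text{ for every special node }g\text{ of order }P.$$
Then $dx$ is $P$-good with constant $C$ for every $d\in\mathcal D$. Also $x$ is $P'$-good with constant $2C$ for $2\le P'\le P$, since a $j$-form with $j\le P$ acts on $x$ by at most $C2^{-j}$. A function $F$ is $P$-good if $F(it)$ is $P$-good for almost every $t$.

In this section $(y_i)$ is a normalized block sequence in $X$.

**Lemma 2.** *Let $q\ge2$ and $0<\varepsilon<1$. There are $M,N$ and infinitely many successive couples $(F,G)$ of size $\lesssim1$ with the following properties. Each value is a linear combination of a set of the $y_i$ of order $N$. For almost every $t$,*
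$$p_q(F(it))\lesssim1,\qquad\sum_\alpha\gamma_{j_\alpha}(A_\alpha F(it))\lesssim\varepsilon\tag{5}$$
*whenever $(A_\alpha)$ is a $q$-family of intervals and all $j_\alpha>M$.*

*Proof.* This is a version of James's blocking argument. Fix $k$ with $\nu_k\ge q+2$ and $8^{-k}\le2^{-q}\varepsilon$.

*One round.* Represent the terms of a normalized block sequence as values of couples $(F_i,G_i)$ of size at most $2$, supported in their ranges. By (3), the functions $\Gamma_i(t)=(\gamma_j(F_i(it)))_j$ are bounded in the Hilbert space $L_2(\mu;\ell_2)$. Pass to a subsequence converging weakly to some $\Gamma$.

Choose $m$ large and then a further subsequence on which the $\Gamma_i-\Gamma$ are almost orthogonal. We can arrange that every average of $m$ distinct terms is within $\varepsilon/4$ of $\Gamma$. Choose $M$ so that the part of $\Gamma$ with $j>M$ has norm at most $\varepsilon/4$.

Form successive uniform combinations $(F',G')$ of $m$ of these couples, all beyond $m$. For each of them, $\psi(t)=\sup_{j>M}\gamma_j(F'(it))$ satisfies $\int\psi\,d\mu\le\varepsilon/2$. In the positive cases $\psi$ is constant, so $\psi\le\varepsilon$.

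In the conditional case, take the outer function $O$ with $|O(it)|=\min(1,\varepsilon/\psi(t))$ and $|O(1+it)|=1$. Then
$$|O(\tfrac12)|=\exp\Big(-\tfrac12\int\log^+(\psi/\varepsilon)\,d\mu\Big)\ge\tfrac12.$$
Replace $F'$ by $OF'/O(\frac12)$, which does not change the value.

In all cases we now have successive couples $(F'_l,G'_l)$, supported in intervals $I_l$, with
$$|F_l'|_0\le4,\qquad|F_l'|_1\le4\Lambda,\qquad\sup_{j>M}\gamma_j(F_l'(it))\le2\varepsilon.$$
The outputs of the round are successive combinations $(c[F'],c[G'])$ by $k$-averages $c$.

These outputs satisfy (5). Let $(A_\alpha)$ be a $q$-family. By (S2), the indices $l$ for which $I_l$ contains some $\min A_\alpha$ have $c$-mass at most $8^{-k}$. They contribute at most $4\cdot2^q8^{-k}\le4\varepsilon$ to either estimate. For any other $l$, fewer than $\min I_l$ of the $A_\alpha$ meet $I_l$. Their traces on $I_l$ form a 1-family, and $p_1(F'_l(it))\le16$. If the $A_\alpha$ are intervals, at most one of them meets $I_l$. Both estimates follow.

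*Iteration.* Start with $(y_i)$. In the interpolation cases, stop if infinitely many output values have norm at least $\delta=(4\Lambda^2)^{-1}$. By duality we can then replace the corresponding functions $G$ to obtain couples of size $\lesssim1$. In the modified case, stop if infinitely many output values have norm at most $4$. Otherwise discard finitely many outputs, normalize the remaining values, and perform another round.

Suppose that $s$ rounds pass without stopping. A resulting unit vector $u$ involves a set of the $y_i$ of order $s(\nu_k+1)$. This is at most $\nu_s$ for large $s$.

In the modified case the coefficients of $u$ are at most $4^{-s}$. Then (4) gives $\|u\|_X\le2^{-s}$, a contradiction.

In the interpolation cases, apply the same combinations to the original $G_i$, multiplying after each round by the norm of the output value. This gives $\tilde G$ with $\tilde G(\frac12)(u)=1$ and $|\tilde G|_1^*\le2(\delta\Lambda^2)^s$. By (4), also $|\tilde G|_0^*\le2(2\delta)^s$. This contradicts (1) for large $s$. So the process stops. ∎

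**Lemma 3.** *For every $P\ge2$ there is $N$ with the following property. Arbitrarily far out there are couples $(F,G)$ of size $\lesssim1$ such that $F$ is $P$-good with an absolute constant and the value is a linear combination of a set of the $y_i$ of order $N$.*

*Proof.* Put $m=2^P$ and $M_0=P$. For $r=1,\dots,m$, apply Lemma 2 with $q=2\nu_{M_{r-1}}$ and $\varepsilon=2^{-P}$, obtaining $M_r>M_{r-1}$ and $N_r$.

Only finitely many blocks occur in the sequences coded by tags at most $2M_m$. Choose successive couples $(F_r,G_r)$, one from each application, beyond $m$ and beyond all these blocks. Let $(F,G)$ be their uniform combination. Its size is $\lesssim1$ by (4), and $p_{2\nu_P}(F(it))\lesssim1$. We can take $N=1+\max N_r$.

Let $g$ be a special node of order $P$. By (5), its components of index greater than $M_m$ contribute $\lesssim2^{-P}$ on each $F_r(it)$.

Now consider the components with index in $(P,M_m]$. The last of them has tag at most $2M_m$, so the others vanish on $F$. Let $j$ be the index of this last one. Its action on $F_r(it)$ is $\lesssim2^{-j}$ if $j\le M_{r-1}$, and $\lesssim2^{-P}$ if $j>M_r$. For the single remaining $r$ it is $\lesssim1$. Averaging gives $g_{>P}[F(it)]\lesssim2^{-P}+1/m\lesssim2^{-P}$. ∎

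A *good sequence* of vectors or functions is supported in intervals $I_l$, where
$$2\le P_1<I_1\le P_2<I_2\le\cdots,\tag{6}$$
and its $l$th term is $P_l$-good with an absolute constant. A *good sequence of couples* consists of couples $(F_l,G_l)$ of size $\lesssim1$, supported in $I_l$, such that $(F_l)$ is good.

**Corollary 4.** *There is a good sequence of couples with values in the span of $(y_i)$. We may also assume that each $G_l$ is carried by some $w_l\in K$ supported in $I_l$.*

*Proof.* Use Lemma 3. For the second assertion, replace $G_l$ using Lemma 1 in the interpolation cases, and rescale in all cases.

In the conditional case, restoring $\langle G_l,F_l\rangle(\frac12)=1$ multiplies the $l$th value by a complex scalar arbitrarily close to a positive number. By the small perturbation principle, the real span of the new values is naturally isomorphic to that of the old ones. We identify the two. ∎

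## 5. Upper estimates

We use an operation $g\mapsto g^\flat$ of one of two kinds. The first is the identity. The second is available in the positive cases. Given disjointly supported nonzero $v_n\in K$, put
$$\tau_n(g)=\max\{\tau:\tau v_n\le g\},\qquad g^\flat=g-\sum_n\tau_n(g)v_n.$$
Each $\tau_n$ is monotone, superadditive and positively homogeneous. Hence $\flat$ is positively homogeneous, and
$$0\le g^\flat\le g,\qquad(g+g')^\flat\le g^\flat+g'^\flat,\qquad(\max g_\alpha)^\flat\le\max g_\alpha^\flat.$$

For either kind, each $j$-form $f$ therefore admits a $\nu_j$-family $(B_i)$ and $g_i\in K$ such that
$$f^\flat[x]\le2^{-j}\sum_i g_i^\flat[B_ix]\quad\text{for all }x.\tag{7}$$
In the modified case, partition $\operatorname{supp}f$ according to which term attains the maximum.

**Lemma 5.** *Assume (6), $\operatorname{supp}x_l\subset I_l$ and $p_{2\nu_{P_l}}(x_l)\le C$. Let $\beta\ge0$, with $\beta=0$ in the modified case. Suppose that every special node $g$ satisfies*
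$$(g_{>P_l})^\flat[x_l]\le\beta+C2^{-P_l}\quad\text{for all but at most four }l.\tag{8}$$
*Let $k\ge2$, let $c$ be a $k$-average on $\{l:P_l\ge2k\}$, and put $x=\sum c_lx_l$. Then for every $\nu_{k-1}$-family $(A_\alpha)$ and all $g_\alpha\in K$,*
$$\sum_\alpha g_\alpha^\flat[A_\alpha x]\le2\beta+15C2^{-k}.$$

*Proof.* For $0\le s\le k$, let $a_s$ be the supremum of the left side over $(s+1)\nu_{k-1}$-families and $g_\alpha\in K$. These orders are at most $\nu_k-2$, so $a_k\le C$. It suffices to prove, for $s<k$, that
$$a_s\le\tfrac12a_{s+1}+\beta+7C2^{-k}.\tag{9}$$

Put $q=(s+1)\nu_{k-1}$ and fix a $q$-family. By convexity we may assume that the $g_\alpha$ are nodes. For $2\le j<k$, their terms of index $j$ contribute at most $2^{-j}a_{s+1}$, by (7) and (S1). The total over these $j$ is at most $\frac12a_{s+1}$. It remains to treat the unit nodes and the $(g_\alpha)_{\ge k}$.

Among the $l$ for which $I_l$ meets $A_\alpha$, call the following *exceptional*:

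- the first one;
- for a unit node, the one whose interval contains its support;
- for a square node, those with $\sum_{P_l<j\le P_{l+1}}|\lambda_j|^2>4^{-k}$;
- for a special node, those excluded in (8).

In the conditional case we apply (8) to the special node $1_{A_\alpha}g_\alpha$.

Each $\alpha$ gives at most $2\cdot4^k$ exceptional indices. By (S2), the set of all exceptional indices is covered by $2\cdot4^k$ sets of order $q+1$. It thus has $c$-mass at most $2\cdot2^{-k}$. Since $p_q(x_l)\le C$, it contributes at most $2C2^{-k}$.

Fix any other $l$ in $\operatorname{supp}c$. We estimate the remaining action on $x_l$, summed over $\alpha$.

- Terms with indices in $[k,P_l]$ give at most $\sum_{j=k}^{P_l}2^{-j}p_{q+\nu_j}(x_l)\le2C2^{-k}$.
- Terms of square nodes with indices in $(P_l,P_{l+1}]$ give at most $2^{-k}p_q(x_l)\le C2^{-k}$.
- Terms of square nodes with larger indices give at most $2^{-P_{l+1}}\|x_l\|_{\ell_1}\le CP_{l+1}2^{-P_{l+1}}\le C2^{-k}$.
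- Terms of special nodes with indices greater than $P_l$ give at most $\beta+CP_l2^{-P_l}\le\beta+C2^{-k}$.

For the last estimate, note that every $A_\alpha$ meeting $I_l$ also meets $[1,P_l]$. So there are at most $P_l$ such sets, and at most one outside the modified case. Adding the estimates proves (9). ∎

A good sequence $(x_l)$ satisfies (8) with $\beta=0$. Indeed, a special node vanishes on the $x_l$ lying before its starting point, and has order $P_l$ for all but the first of the other indices.

Fix a good sequence $(x_l)$. An infinite chain is *built on* it if its blocks are $(I_l,w_l)_{l\in L_n}$, with the same intervals $I_l$, and $P_l\ge\nu_{\kappa_n}$ for $l\in L_n$. Put $Q_1=2$ and $Q_n=\max J_{n-1}$ for $n>1$. Then
$$Q_n<J_n\le Q_{n+1},\qquad 2n\le Q_n\le\kappa_n/2-2,\qquad\min J_n>\nu_n.$$
Orders and averages of block numbers refer to the intervals $J_n$. Every subset of $\{n\ge k\}$ of order $\nu_k$ is admissible.

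A *test vector for block $n$* is
$$u=2^k\sum_{l\in L_n}c_l\lambda_lx_l,$$
where $\kappa_n/2\le k\le\kappa_n$, $c$ is a $k$-average on $L_n$, and $|\lambda_l|\lesssim1$.

**Lemma 6.** *Such a vector satisfies $p_{2\nu_{Q_n}}(u)\lesssim1$. If $2\le P\le Q_n$ and $g$ is a special node of order $P$ with no component of tag $\kappa_n$, then $g_{>P}[u]\lesssim2^{-P}$.*

*Proof.* Lemma 5 gives $p_{\nu_{k-1}}(u)\lesssim1$, which implies the first assertion.

Since tags are powers of $8$, the node $g$ has no index in $[k,2k)$. Its indices in $(P,k)$ contribute $\lesssim\sum_{j>P}2^{-j}$. On each $x_l$ with $l\in L_n$, its indices in $[2k,P_l]$ contribute $\lesssim4^{-k}$, and its larger indices contribute $\lesssim2^{-P_l}\le4^{-k}$. So the indices at least $2k$ contribute $\lesssim2^{-k}\le2^{-P}$ on $u$. ∎

Call a nonnegative sequence $(\xi_n)$ *thin* if $\xi_n\lesssim1$ and $\sum b_n\xi_n\lesssim2^{-k}$ for every $k\ge2$ and every $k$-average $b$ on $\{n\ge k\}$.

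**Lemma 7.** *Let $u_n$ be a sum of at most two test vectors for block $n$. Suppose that for each $d\in\mathcal D$, all but at most two $n$ satisfy*
$$(df)^\flat[u_n]\lesssim2^{-Q_n}\quad\text{for every component }f\text{ of }\mathfrak b_n.\tag{10}$$
*Then $(g^\flat[u_n])_n$ is thin, uniformly in $g\in K$.*

*The hypothesis holds in each of the following situations:*

1. *$w_l$ and $x_l$ have disjoint supports for every $l$;*
2. *$\mathcal D\neq\mathcal D_{\rm sup}$ and $w_l^\flat[x_l]=0$ for every $l$.*

*Proof.* Let $g$ be a special node. Consider the $n$ for which $g$ has a component of tag $\kappa_n$. For all but the largest such $n$, this is a component of our block $\mathfrak b_n$, because a later tag determines that block.

Exclude this largest $n$, the two indices in the hypothesis, and the first $n$ for which $\max J_n$ is at least the starting point of $g$. For every other $n$, either $g$ vanishes on $u_n$, or it has order $Q_n$ and Lemma 6 and (10) give $(g_{>Q_n})^\flat[u_n]\lesssim2^{-Q_n}$.

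Thus Lemma 5 applies to $(u_n)$ with $\beta=0$. It also applies after multiplying the $u_n$ by arbitrary unimodular scalars. This proves thinness.

In situation 1 the left side of (10) is zero. In situation 2, only the indices $l$ for which $d$ is not constant on $I_l$ contribute. If $d$ is the indicator of an interval, there are at most two such $l$.

If $d=\frac121_\Omega$, exclude the $n$ with $Q_n<\min\Omega\le Q_{n+1}$. Earlier blocks do not meet $\Omega$. For later blocks the intervals of $\Omega$ form a $Q_n$-family, and each contributing $I_l$ contains one of their endpoints.

In either case, (S2) covers the contributing indices by two sets of order $Q_n+1$. Their contribution on a test vector is $\lesssim2^k8^{-k}\le2^{-Q_n}$. ∎

**Lemma 8.** *Suppose the root is $\mathbb R$, $f_n$ is a component of $\mathfrak b_n$, $(\xi_n)$ is thin, and $s\ge0$ is an integer. If $(\lambda_n)$ is finitely supported and $|\lambda_n|\lesssim\min(\xi_n,2^{-s})$, then*
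$$\Big\|\sum\lambda_nf_n\Big\|_t^*\lesssim(s+1)2^{-s}.$$

*Proof.* Take $C$ sufficiently large. For $k\ge2$, the set $\{n\ge k:|\lambda_n|>C2^{-k}\}$ supports no $k$-average. By (S3) it has order $\nu_k$, so it is admissible.

Hence $\{n:C2^{-k}<|\lambda_n|\le C2^{1-k}\}$ is a union of at most $k$ admissible sets. It is empty for $k\le s+1$. Using special nodes, we bound the norm by $\sum_{k\ge s+2}kC2^{1-k}$. ∎

### The standard chain

Let $(F_l)$ be a good sequence with $|F_l|_1\lesssim1$. Let $G_l$ be carried by $w_l\in K$, both supported in $I_l$, with $|G_l|_1^*\lesssim1$. Choose a root, which is $\mathbb R$ unless stated otherwise.

We build a chain recursively. Once $\kappa_n$ is known, choose a $\kappa_n$-average $c^n$ whose support $L_n$ is sufficiently far out. Take $\mathfrak b_n=(I_l,w_l)_{l\in L_n}$. In the conditional case use $\eta_l^{it}w_l$ in place of $w_l$, with $\eta_l$ from the factorization of $c^n$. Put
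$$\hat F_n=2^{\kappa_n(1-\zeta)}c^n[F],\qquad\hat G_n=2^{-\kappa_n(1-\zeta)}c^n[G].\tag{11}$$
We use the same notation for other sequences supported in the $I_l$.

Then $\hat F_n(it)$ is a test vector. In the conditional case $\hat G_n(it)$ is a unimodular multiple of the main component, and otherwise it is dominated by that component. So all four norms of $(\hat F_n,\hat G_n)$ are $\lesssim1$. It is a couple if the $(F_l,G_l)$ are couples.

For the root $\mathbb R$ and any $k$-average $b$ on $\{n\ge k\}$, admissibility gives
$$|b[\hat G]|_0^*\le1,\qquad|b[\hat G]|_1^*\lesssim1,\qquad|b[\hat F]|_1\lesssim1.\tag{12}$$
If Lemma 7 applies to $(\hat F_n(it))$ with $\flat$ the identity, then also
$$|b[\hat F]|_0\lesssim2^{-k}.\tag{13}$$

## 6. Tightness

**Proposition 9.** *The basis of $X$ is tight if $\mathcal D=\mathcal D_{\rm int}$, tight by range if $\mathcal D=\mathcal D_{\rm ran}$, and tight by support if $\mathcal D=\mathcal D_{\rm sup}$.*

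*Proof.* Let $(y_i)$ be a normalized block sequence. By Lemma 3, choose a good sequence of couples $(F_l,G_l)$ with values $x_l$ in its span, so far out that the minima of the $y_i$ occurring in each $x_l$ form a set in $\mathcal S_\omega$.

In the three respective cases, let $\Omega_l$ be $\operatorname{ran}x_l$, the union of the ranges of these $y_i$, or $\operatorname{supp}x_l$. Then $\frac121_{\Omega_l}$ is a rational convex combination of multipliers. So is $\frac141_{I\setminus\Omega_l}$ for every finite interval $I\supset\Omega_l$. Replace $F_l$ by $\Omega_lF_l$. The result is a good sequence of couples with the same values.

We claim that no subsequence of $(x_l)$ is equivalent to a sequence $(x'_l)$ in $X$ with $\Omega_lx'_l=0$.

Suppose otherwise. Since $(x_l')$ is weakly null, we may pass to a subsequence and truncate so that $F_l,G_l,x_l'$ are supported in successive intervals $I_l$. By choosing the subsequence sparse enough, we keep $(F_l)$ good with $P_1=2$ and $P_l=\max I_{l-1}$.

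There are $\delta>0$ and functions $G'_l$ carried by $w_l\in K$, both supported in $I_l\setminus\Omega_l$, such that:

- in the interpolation cases, $|G_l'|_1^*\le1$ and $\operatorname{Re}G_l'(\frac12)(x_l')\ge\delta$;
- in the modified case, $G_l'=\delta x_l'$.

To obtain them, use Lemma 1 or domination by a member of $K$, and multiply by $\frac141_{I_l\setminus\Omega_l}$.

Build the standard chain from $(F_l)$ and $(G_l')$. Situation 1 of Lemma 7 gives (13). Let $b$ be a $k$-average on $\{n\ge k\}$. Let $x$ be the value of the couple $(b[\hat F],b[\hat G])$, and let $x'$ be the corresponding linear combination of the $x_l'$.

In the interpolation cases, $\|x\|_X\lesssim2^{-k/2}$ by (1), (12) and (13). Also $\operatorname{Re}b[\hat G'](\frac12)(x')\ge\delta$, so $\|x'\|_X\gtrsim\delta$.

In the modified case, $\|x\|_X\gtrsim2^k$ by (13), while $\delta x'=b[\hat G']$ has norm at most $1$.

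For large $k$ both conclusions contradict equivalence. This proves the claim.

For $\mathcal D_{\rm int}$, the sets $\Omega_l$ therefore witness the tightness of $[y_i]$. This suffices, because every subspace contains a copy of a block subspace. In the other two cases, apply the claim to each subsequence of $(y_i)$. ∎

## 7. Conditionality and equivalent sequences

Start with a sequence from Corollary 4 in a given block subspace, and group consecutive terms in pairs. Halve the functionals and double the vectors. This gives two good sequences of couples $(F_l,G_l)$ and $(F'_l,G'_l)$ on the same intervals $I_l$. The first couple lies to the left of the second, and $G_l+G'_l$ is carried by some $w_l\in K$ supported in $I_l$. We call this a *paired sequence*.

**Proposition 10.** *In the conditional case, $X$ contains no unconditional basic sequence.*

*Proof.* Take a paired sequence in any block subspace. The scalar analytic functions $\alpha_l=\langle G_l,F_l\rangle$ and $\alpha'_l=\langle G'_l,F'_l\rangle$ have modulus $\lesssim1$ and equal $1$ at $\frac12$. Hence
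$$F_l^\pm=\alpha_l'F_l\pm\alpha_lF'_l$$
are good sequences, and $\langle G_l+G'_l,F_l^-\rangle$ vanishes identically.

Build the standard chain from $(F_l^-)$ and $(G_l+G'_l)$. By situation 2 of Lemma 7, together with (1), (12) and (13),
$$\|b[\hat F^-](\tfrac12)\|_X\lesssim2^{-k/2},\qquad\|b[\hat F^+](\tfrac12)\|_X\gtrsim1.$$
These two vectors differ only by changes of sign on successive vectors of the block subspace. Since $k$ is arbitrary, no block sequence is unconditional. ∎

**Proposition 11.** *If $\mathcal D=\mathcal D_{\rm int}$, every block subspace contains equivalent seminormalized block sequences $(x_n),(x_n')$ with $x_1<x_1'<x_2<x_2'<\cdots$.*

*Proof.* Start with a sequence from Corollary 4. Build a chain with root $\mathbb R$ as before, except that $L_n$ is now the union of the successive supports of two $(\kappa_n-1)$-averages. This union has order $\nu_{\kappa_n}$.

Applying (11) to the two averages gives couples $(\hat F_n,\hat G_n)$ and $(\hat F'_n,\hat G'_n)$ of size $\lesssim1$, with values $x_n<x'_n$. Let $f_n$ be the only component of $\mathfrak b_n$. Each multiplier is constant on all but at most two of the $J_n$.

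*Conditional case.* Put
$$D_n=\langle\hat G'_n,\hat F'_n\rangle\hat F_n-\langle\hat G_n,\hat F_n\rangle\hat F'_n,\qquad S(\zeta)y=\sum_n\langle\hat G_n(\zeta)+\hat G'_n(\zeta),y\rangle D_n(\zeta).$$
Since $f_n[D_n(it)]=0$, Lemma 7 shows that $(g[D_n(it)])_n$ is thin for each $g\in K$. Lemma 8 with $s=0$ gives $\|S(it)y\|_t\lesssim\|y\|_t$. By (H1), also $\|S(1+it)y\|_H\lesssim\|y\|_H$.

Applying $S(\zeta)$ to analytic functions shows that $S=S(\frac12)$ is bounded for the interpolation norm. Now $Sx_n=Sx'_n=x_n-x_n'$. Thus $(I-S)x_n=x_n'$ and $(I+S)x_n'=x_n$, which proves equivalence.

*Positive cases.* Define $\flat$ from $(f_n)$. Since $f_n^\flat=0$, Lemma 7 shows that $\xi_n=g^\flat[\hat F_n(it)]$ is thin for each $g\in K$. Put $S(\zeta)y=\sum\langle\hat G'_n(\zeta),y\rangle\hat F_n(\zeta)$. Then
$$g[S(it)y]\le\sum_ng[\hat F_n(it)]\,f_n[y]\lesssim\sum_n(\tau_n(g)+\xi_n)f_n[y]\lesssim\|y\|_Z,$$
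by $\sum\tau_n(g)f_n\le g$ and Lemma 8.

In the lattice case, $S(\frac12)$ is bounded as above and sends $x_n'$ to $x_n$. In the modified case, $S^*$ is bounded and sends $x_n$ to $x_n'$. Interchanging primed and unprimed terms gives the reverse map in each case. ∎

**Proposition 12.** *In the positive cases with $\mathcal D=\mathcal D_{\rm ran}$, every block subspace contains two equivalent seminormalized block sequences that are disjointly supported from each other.*

*Proof.* Take a paired sequence and build the standard chain using $(G_l+G'_l)$ and $(w_l)$. Let $x_n,x_n'$ be the values of $(\hat F_n,\hat G_n)$ and $(\hat F'_n,\hat G'_n)$. We show that these sequences are equivalent. By symmetry and unconditionality, it suffices to prove one domination between
$$x=\sum a_nx_n\quad\text{and}\quad x'=\sum a_nx_n',\qquad a_n\ge0.$$

The vectors $z_l=|F_l(it)|+|F'_l(it)|$ do not depend on $t$ and form a good sequence. Define $\flat$ from $(w_l)$. For $g\in K$, write $\tau_l=\tau_l(g)$ and $\varphi_l=g^\flat[z_l]$. Then, with $C$ absolute,
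$$g[z_l]\le C\tau_l+\varphi_l,\qquad\sum\tau_lw_l\le g.\tag{14}$$
By situation 2 of Lemma 7, for any choice of $k_n\in[\kappa_n/2,\kappa_n]$ and $k_n$-averages $\tilde c^{\,n}$ on $L_n$,
$$\Big(2^{k_n}\sum_{l\in L_n}\tilde c^{\,n}_l\varphi_l\Big)_n\quad\text{is thin, uniformly in these choices.}\tag{15}$$

*Lattice case.* Suppose $\|x\|_X=1$. Take $G$ for $x$ from Lemma 1, carried by $g\in K$. Put
$$v=|G(1+it)|,\qquad\rho_l=\|I_lv\|_{H^*},\qquad\bar\rho_n=\|J_nv\|_{H^*},\qquad\xi_n=2^{\kappa_n}\sum_lc^n_l\varphi_l.$$
We have $x_n=\sum_{l\in L_n}r_lF_l(\frac12)$, where $r_l=(2^{\kappa_n}c^n_lh_l)^{1/2}$. The three lines theorem and (14) give
$$|\langle G,F_l\rangle(\tfrac12)|\lesssim(g[z_l]\rho_l)^{1/2}\lesssim(\tau_l\rho_l)^{1/2}+(\varphi_l\rho_l)^{1/2}.$$
By (H1), $\sum_{l\in L_n}h_l\rho_l\lesssim\bar\rho_n$. The Cauchy–Schwarz inequality therefore yields
$$1\lesssim\sum_na_n\sum_{l\in L_n}r_l(\tau_l\rho_l)^{1/2}+\sum_na_n(\xi_n\bar\rho_n)^{1/2}.$$
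The right side equals $\tilde G(\frac12)(x')$, where
$$\tilde G=\sum_l\tau_l^{1-\zeta}\rho_l^{\zeta}G'_l+\sum_n\xi_n^{1-\zeta}\bar\rho_n^{\,\zeta}\hat G'_n$$
and terms with a zero factor are omitted. By (14), (15) and Lemma 8, $|\tilde G|_0^*\lesssim1$. By (H1), $|\tilde G|_1^*\lesssim1$. Hence $\|x'\|_X\gtrsim1$.

*Modified case.* Suppose $\|x\|_X<1$. Then $a_n\lesssim1$, and $|x|\le g$ for some $g\in K$. For $l\in L_n$ we have $a_n2^{-\kappa_n}\le g[z_l]$. So (14) gives
$$|x'|\le Cg+\sum_l\psi_lw_l,\qquad\text{where }\psi_l=\min(\varphi_l,a_n2^{-\kappa_n})\text{ for }l\in L_n.$$

For $1\le s\le\kappa_n/2$, let $\xi_{n,s}$ be the supremum of $2^{\kappa_n-s}\sum c_l\varphi_l$ over all $(\kappa_n-s)$-averages $c$ on $L_n$. Put $\xi_{n,s}=0$ for larger $s$. By (15), $(\xi_{n,s})_n$ is thin, uniformly in $s$. Define
$$B_{n,0}=L_n,\qquad B_{n,s}=\{l\in L_n:\varphi_l>2^{s-\kappa_n}\xi_{n,s}\}\quad(1\le s\le\kappa_n/2).$$
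For $s\ge1$, the set $B_{n,s}$ supports no $(\kappa_n-s)$-average, so it has order $\nu_{\kappa_n-s}$ by (S3). Thus $f_{n,s}=2^{s-\kappa_n}\sum_{l\in B_{n,s}}w_l$ is a component for $0\le s\le\kappa_n/2$.

Every $l\in L_n$ lies in some $B_{n,s-1}\setminus B_{n,s}$ or in $B_{n,\kappa_n/2}$. Consequently
$$\sum_{l\in L_n}\psi_lw_l\le2\sum_{s=1}^{\kappa_n/2}\min(\xi_{n,s},a_n2^{-s})f_{n,s-1}+a_n2^{-\kappa_n/2}f_{n,\kappa_n/2}.$$
Sum over $n$ and apply Lemma 8 for each fixed $s$. This gives
$$\|x'\|_X\lesssim1+\sum_s(s+1)2^{-s}+\sum_n2^{-\kappa_n/2}\lesssim1.\qquad∎$$

## 8. Local structure

**Proposition 13.** *In the interpolation cases with $H=(T^{(2)})^*$, the basis of $X$ is tight with constants.*

*Proof.* In a sequence lattice, an $m$-dimensional subspace is almost contained in the span of disjointly supported vectors whose number depends only on $m$. So (H2) shows that all $m$-dimensional subspaces of a sufficiently remote tail of $H$ are Hilbertian with an absolute constant.

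Let $x_1,\dots,x_m\in X$ be nonzero and finitely supported in that tail, and put $a_r=\|x_r\|_X$. Multiplying almost optimal functions by $a_r^{(1-2\zeta)/3}$, we get $F_r$ supported in the tail with
$$F_r(\tfrac12)=x_r,\qquad|F_r|_0\le2a_r^{4/3},\qquad|F_r|_1\le2a_r^{2/3}.$$
Apply (1) to $\sum\epsilon_rF_r$ and average over the signs $\epsilon_r$. We obtain
$$\mathbb E\Big\|\sum\epsilon_rx_r\Big\|_X^2\lesssim\Big(\sum a_r^{4/3}\Big)\Big(\sum a_r^{4/3}\Big)^{1/2}.$$
The constant is independent of $m$. Therefore any space that embeds uniformly in all tails of $X$ has type $4/3$.

It remains to show that no block subspace has type $4/3$. Let $(y_l)$ be a normalized block sequence, take $G_l$ for $y_l$ from Lemma 1, and let $c$ be a $k$-average. For any signs, the function $G=\sum_{l\in\operatorname{supp}c}\epsilon_lc_l^{\zeta/2}G_l$ satisfies $|G|_0^*\le2^k$ by (4), and $|G|_1^*\lesssim8^{-k/2}$ by (H1) and (H3). Thus $\|G(\frac12)\|_{X^*}\lesssim2^{-k/4}$. Evaluating this functional gives
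$$\Big\|\sum\epsilon_lc_l^{3/4}y_l\Big\|_X\gtrsim2^{k/4}$$
for all signs. The coefficients have $\ell_{4/3}$-norm $1$ and $k$ is arbitrary, so type $4/3$ fails. ∎

**Proposition 14.** *In the lattice case, let $E$ be an $m$-dimensional space with a normalized 1-unconditional basis. Arbitrarily far out in every block subspace there are $m$ disjointly supported vectors equivalent, with an absolute constant, to the basis of $E^{1/2}(\ell_2^m)^{1/2}$.*

*Proof.* We may assume that $E$ is a root. Build the standard chain with root $E$ on a sequence from Corollary 4. Group its blocks in consecutive groups of $m$, writing $n(s,r)=m(s-1)+r$. Let $\bar J_s$ be the interval spanned by the $s$th group, and put $\bar P_s=Q_{n(s,1)}$.

Let $\|a\|_E\le1$ and put $u_s=\sum_ra_r\hat F_{n(s,r)}(it)$. By Lemma 6, $p_{2\nu_{\bar P_s}}(u_s)\lesssim m$.

Let $g$ be a special node of order $\bar P_s$. A component of $g$ with tag $\kappa_{n(s,r)}$ must occupy position $n(s,r)$ in a chain with root $E$. By (2), the total action of these components on the corresponding terms of $u_s$ is $\lesssim\sum_r|\lambda_{n(s,r)}a_r|\le1$. By Lemma 6, the rest of the action of $g_{>\bar P_s}$ is $\lesssim m2^{-\bar P_s}$.

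An arbitrary special node either vanishes on $u_s$ or has order $\bar P_s$, except for at most one $s$. So Lemma 5 applies to $(u_s)$, and to unimodular multiples of its terms, with $C\lesssim m$ and $\beta\lesssim1$.

Choose $k\ge2$ with $2^k\ge m$. Take a $k$-average $b$ on $(\bar J_s)$ so far out that $\bar P_s>\nu_k+m$ on its support. The set of all $n(s,r)$ with $b_s\ne0$ has order $\nu_k+1$, so it is admissible. Put
$$F^r=b\big[(\hat F_{n(s,r)})_s\big],\qquad G^r=b\big[(\hat G_{n(s,r)})_s\big].$$
These are disjointly supported couples. Lemma 5 and the special nodes with root $E$ give, for all $a$,
$$\Big\|\sum a_rF^r(it)\Big\|_Z\lesssim\|a\|_E,\qquad\Big\|\sum a_rG^r(it)\Big\|_{Z^*}\le\|a\|_{E^*}.$$
By (H2), the corresponding norms on the right boundary line are $\lesssim\|a\|_2$.

By interpolation, $(F^r(\frac12))_r$ is dominated by the basis of $E^{1/2}(\ell_2^m)^{1/2}$, and $(G^r(\frac12))_r$ by its dual basis. The two systems are biorthogonal, so both dominations are equivalences. ∎

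**Corollary 15.** *In the lattice case, $X$ contains no strongly asymptotically $\ell_p$ basic sequence, $1\le p\le\infty$. If $H=\ell_2$, then $X$ is locally minimal, uniformly convex and of cotype $4$.*

*Proof.* Taking $E=\ell_1^m$ and $E=\ell_\infty^m$ gives disjointly supported copies of the bases of both $\ell_{4/3}^m$ and $\ell_4^m$, uniformly and arbitrarily far out in every block subspace. This proves the first assertion.

If $H=\ell_2$, take for $E$ the span of $e_1,\dots,e_m$ in $Z$. Then $E^{1/2}(\ell_2^m)^{1/2}$ is their span in $X$, which proves local minimality.

Finally, $Z^{1/2}\ell_2^{1/2}$ is $4/3$-convex and $4$-concave with constants $1$. It is therefore uniformly convex and of cotype $4$ [LT, Section 1.f]. ∎

## 9. Proof of Theorems A and B

We use four known dichotomies. Every Banach space contains:

- **(D1)** an HI subspace or an unconditional basic sequence [G2];
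- **(D2)** a quasi-minimal subspace or a basic sequence that is tight by support [G2];
- **(D3)** a basic sequence that is sequentially minimal or tight by range [FR1];
- **(D4)** a uniformly inhomogeneous subspace or a strongly asymptotically $\ell_p$ basic sequence for some $1\le p\le\infty$ ([Tc], in the form stated in [FR2]).

All the properties involved pass to block sequences. Every basic sequence in a space with a basis has a block sequence equivalent to a block sequence of that basis. We may therefore apply the dichotomies in succession while keeping the properties already obtained. We apply (D4) last.

- In the conditional case, Proposition 10 and (D1) give an HI subspace.
- If $\mathcal D=\mathcal D_{\rm int}$, Proposition 11 excludes tightness by range. So (D3) gives a sequentially minimal basic sequence.
- In the positive cases with $\mathcal D=\mathcal D_{\rm ran}$, Proposition 12 excludes tightness by support. So (D2) gives a quasi-minimal subspace.
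- In the lattice case, Corollary 15 and (D4) give a uniformly inhomogeneous subspace.

Proposition 9 supplies tightness, tightness by range or tightness by support. Proposition 13 supplies tightness with constants when $H=(T^{(2)})^*$, and Corollary 15 supplies local minimality when $H=\ell_2$. The basis is unconditional in the positive cases, and strongly asymptotically $\ell_\infty$ in the modified case. Hence $X$ has a subspace of the following type.

| Case | $H$ | $\mathcal D_{\rm sup}$ | $\mathcal D_{\rm ran}$ | $\mathcal D_{\rm int}$ |
|---|---|---|---|---|
| conditional | $(T^{(2)})^*$ | not used | **(1a)** | **(2a)** |
| lattice | $(T^{(2)})^*$ | **(3a)** | **(4a)** | **(5a)** |
| lattice | $\ell_2$ | (3b) | (4b) | **(5b)** |
| modified | not used | not used | **(4d)** | **(5d)** |

The eight bold entries, together with the examples recalled in Section 1, prove Theorem A. The third row and Corollary 15 prove Theorem B. ∎

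## References

[AD] S. A. Argyros, I. Deliyanni, *Examples of asymptotic $\ell_1$ Banach spaces*, Trans. Amer. Math. Soc. 349 (1997).

[ADKM] S. A. Argyros, I. Deliyanni, D. Kutzarova, A. Manoussakis, *Modified mixed Tsirelson spaces*, J. Funct. Anal. 159 (1998).

[AM] S. A. Argyros, P. Motakis, *A reflexive hereditarily indecomposable space with the hereditary invariant subspace property*, Proc. London Math. Soc. 108 (2014).

[AMM] S. A. Argyros, A. Manoussakis, P. Motakis, *Variants of the James Tree space*, arXiv:2012.06286.

[AMP] S. A. Argyros, A. Manoussakis, A. Pelczar-Barwacz, *A type (4) space in (FR)-classification*, arXiv:1206.0651.

[Ca] A. P. Calderón, *Intermediate spaces and interpolation, the complex method*, Studia Math. 24 (1964).

[CCRSW] R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher, G. Weiss, *Complex interpolation for families of Banach spaces*, Proc. Sympos. Pure Math. 35, Part 2 (1979).

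[CS] P. G. Casazza, T. J. Shura, *Tsirelson's Space*, Lecture Notes in Math. 1363, Springer, 1989.

[Ed] A. Edgington, *Some more weak Hilbert spaces*, Studia Math. 100 (1991).

[F] V. Ferenczi, *A uniformly convex hereditarily indecomposable Banach space*, Israel J. Math. 102 (1997); arXiv:math/9501215.

[FR1] V. Ferenczi, C. Rosendal, *Banach spaces without minimal subspaces*, J. Funct. Anal. 257 (2009); arXiv:0711.1350.

[FR2] V. Ferenczi, C. Rosendal, *Banach spaces without minimal subspaces – Examples*, arXiv:1104.4724.

[FS] V. Ferenczi, Th. Schlumprecht, *Subsequential minimality in Gowers and Maurey spaces*, arXiv:1112.2411.

[G1] W. T. Gowers, *A hereditarily indecomposable space with an asymptotic unconditional basis*, Oper. Theory Adv. Appl. 77 (1995).

[G2] W. T. Gowers, *An infinite Ramsey theorem and some Banach-space dichotomies*, Ann. of Math. 156 (2002).

[GM] W. T. Gowers, B. Maurey, *The unconditional basic sequence problem*, J. Amer. Math. Soc. 6 (1993).

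[Lo] G. Ya. Lozanovskii, *On some Banach lattices*, Siberian Math. J. 10 (1969).

[LT] J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.

[MP] A. Manoussakis, A. Pelczar-Barwacz, *Types of tightness in spaces with unconditional basis*, arXiv:1303.2370.

[Tc] A. Tcaciuc, *On the existence of asymptotic-$\ell_p$ structures in Banach spaces*, Canad. Math. Bull. 50 (2007).
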